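# A change-of-variable proof of Tankov's theorem on tails of weakly dependent random vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tankov proved that the weak tail dependence function of a copula determines the logarithmic joint tail of any random vector with that copula and log-equivalent margins. We prove this by one substitution. By the intermediate value theorem, the joint tail probability is exactly a value of the copula on the curve that defines the weak tail dependence function. The same substitution gives a converse for continuous margins. The converse in turn gives short, self-contained proofs of Tankov's formulas for Gaussian copulas and Gaussian mixtures.

## 1. The theorem and what is new

A copula $C:[0,1]^n\to[0,1]$ is a distribution function with uniform margins. It is therefore continuous, nondecreasing in each argument, and bounded above by its smallest argument.

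For $\lambda\in(0,\infty)^n$, write $u^\lambda=(u^{\lambda_1},\dots,u^{\lambda_n})$. The *weak tail dependence function* of $C$ is

$$
\chi(\lambda)=\lim_{u\downarrow0}\frac{\min_i\ln u^{\lambda_i}}{\ln C(u^\lambda)}\in[0,1],\tag{1}
$$

when the limit exists. We set $\ln0=-\infty$, $c/(-\infty)=0$ and $1/0=\infty$.

Let $X_1,\dots,X_n$ take values in $(a,b)$, where $-\infty\le a<b\le\infty$. We treat both tails at once, with the following notation.

| | Limit | $p_i(x)$ | $P(x)$ | $C$ |
|---|---|---|---|---|
| (i) | $x\uparrow b$ | $\Pr[X_i\ge x]$ | $\Pr[\min_iX_i\ge x]$ | survival copula |
| (ii) | $x\downarrow a$ | $\Pr[X_i\le x]$ | $\Pr[\max_iX_i\le x]$ | copula |

In both cases $p_i\to0$, and $P=C(p_1,\dots,p_n)$ by the definition of $C$.

**Theorem 1** (Tankov [1, Theorem 1]). *In either case, suppose that for some function $L$ and some $\lambda\in(0,\infty)^n$,*

$$
\ln p_i(x)\sim\lambda_iL(x),\qquad i=1,\dots,n,\tag{2}
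$$

*and that $\chi(\lambda)$ exists. Then*

$$
\frac{\ln P(x)}{\min_i\ln p_i(x)}\longrightarrow\frac1{\chi(\lambda)}.
$$

Tankov writes $\ln\bar F_0$ for $L$. As in his statement, (2) presupposes $p_i>0$. The margins need not be continuous, and $\chi(\lambda)=0$ is allowed.

### Previous work

The simplest proof I know is the original one in [1], which is already short and elementary. It has five steps:

1. Bound each margin between the powers $\bar F_0^{\lambda_i(1\pm\varepsilon)}$.
2. Pass these bounds through $C$.
3. Approximate a second time, using (1), to get powers of $\bar F_0$ with exponents $(1\pm\varepsilon)^2\max_i\lambda_i/\chi(\lambda)$.
4. Take logarithms and let $\varepsilon\to0$.
5. Convert back from $\bar F_0$ to the margins.

The exponent $\max_i\lambda_i/\chi(\lambda)$ was studied earlier by Wadsworth and Tawn [2] under a regular variation assumption. De Valk [3] and Nolde and Wadsworth [4] relate it to large deviation principles and limit sets. Theorem 1 assumes none of this additional structure.

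### What is new

The main contribution is the proof in Section 2, which replaces the successive approximations by an exact equation, $P(x)=C(u^\lambda)$. Like the original, it uses the monotonicity of $C$. It needs no $\varepsilon$, no perturbed exponents and no second passage to the limit.

It also covers $\chi(\lambda)=0$ without a separate argument. Step 3 above must be modified in that case, since its upper bound would read $P=0$. That bound fails for $C(u,v)=uv\,e^{-\ln u\ln v}$, which is positive on $(0,1)^2$ and has $\chi(\lambda)=0$.

Replacing several arguments of a function by one common value that leaves the function unchanged is Chisini's classical notion of a mean [5, 6]. I claim only its application here.

Sections 3 and 4 contain consequences and are not needed for Theorem 1. Section 3 proves a converse that is not stated in [1]. Section 4 reproves Propositions 2 and 3 of [1] without the external tail estimates used there.

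## 2. The proof

*Proof of Theorem 1.* Take $x$ close enough to the endpoint that every $p_i<1$, and put $r_i=p_i^{1/\lambda_i}$. Since $P=C(r_1^{\lambda_1},\dots,r_n^{\lambda_n})$, the continuous function $u\mapsto C(u^\lambda)$ is at most $P$ at $\min_ir_i$ and at least $P$ at $\max_ir_i$. So there is $u=u(x)$ with

$$
P=C(u^\lambda),\qquad \min_ir_i\le u\le\max_ir_i.\tag{3}
$$

By (2), every $\ln r_i\sim L$. Hence $\ln u\sim L$, that is, $\ln u^{\lambda_i}\sim\ln p_i$ for every $i$. In particular $u\to0$, and

$$
\frac{\min_i\ln p_i}{\ln P}
=\frac{\min_i\ln p_i}{\min_i\ln u^{\lambda_i}}\cdot
\frac{\min_i\ln u^{\lambda_i}}{\ln C(u^\lambda)}
\longrightarrow1\cdot\chi(\lambda).\tag{4}
$$

Take reciprocals. ∎

**Remark on conventions.** We read the survival function as $\Pr[X_i\ge x]$, as the proof in [1] does. Suppose instead that the hypotheses of (i) are stated for $\bar F_i(y)=\Pr[X_i>y]$. Letting $y\uparrow x$ gives $P=C(p_1,\dots,p_n)$, by continuity of $C$. Also, $\ln p_i/\ln p_1$ is the left limit of $\ln\bar F_i/\ln\bar F_1$, so it too tends to $\lambda_i/\lambda_1$. Thus (2) holds with $L=\lambda_1^{-1}\ln p_1$, and the theorem holds under either convention.

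## 3. Two consequences

The same substitution works in reverse if we solve (3) for $x$ instead of $u$.

**Theorem 2** (converse). *Suppose the margins are continuous and satisfy (2). If $\min_i\ln p_i(x)/\ln P(x)\to c$, then $\chi(\lambda)$ exists and equals $c$.*

*Proof.* Replacing $X$ by $-X$ if necessary, we may work in case (ii). Given $u\in(0,1)$, choose $x_i$ with $p_i(x_i)=u^{\lambda_i}$. Let $x_j$ be the smallest of these points and $x_k$ the largest.

The function $P$ is continuous, and $P(x_j)\le C(u^\lambda)\le P(x_k)$. So $P(x)=C(u^\lambda)$ for some $x=x(u)\in[x_j,x_k]$. Moreover,

$$
r_k(x)\le r_k(x_k)=u=r_j(x_j)\le r_j(x),
$$

so the pair $(x,u)$ satisfies (3).

As $u\to0$, each $x_i\to a$, because $p_i$ is positive and nondecreasing on $(a,b)$. Hence $x\to a$. In the identity in (4), the left side tends to $c$, and the first factor tends to $1$ as before. So the second factor tends to $c$. ∎

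For completeness, here is Tankov's extension to other events, with his deduction.

**Corollary 3** ([1, Corollary 2]). *In Theorem 1, let $(a,b)=(0,\infty)$, and let each $\ln p_i$ be slowly varying at the relevant endpoint. Let $0<k<K<\infty$, and let $A$ be measurable with*

$$
[K,\infty)^n\subset A\subset[k,\infty)^n\ \text{ in case (i)},\qquad
[0,k]^n\subset A\subset[0,K]^n\ \text{ in case (ii)}.
$$

*Then $\ln\Pr[X\in xA]/\min_i\ln p_i(x)\to1/\chi(\lambda)$.*

*Proof.* The probability lies between $P(kx)$ and $P(Kx)$. Apply Theorem 1 at $kx$ and $Kx$, and use $\ln p_i(kx)\sim\ln p_i(Kx)\sim\ln p_i(x)$. ∎

## 4. Gaussian copulas and Gaussian mixtures

In [1], the next two formulas are derived from tail estimates of Hashorva and Hüsler [7] and of Gulisashvili and Tankov [8]. The derivation of the second also invokes Theorem 1, which presupposes that $\chi$ exists.

Theorem 2 supplies existence and requires only logarithmic estimates. We obtain these by the classical dominating-point method of large deviations (see, for example, [9]).

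Let $Y\sim N(0,R)$, where $R$ is a positive definite correlation matrix. Inequalities between vectors are coordinatewise, and $e_i$ is the $i$th basis vector. For $\beta\in(0,\infty)^n$, put

$$
S_\beta=\{v\ge0:\beta\cdot v=1\}.
$$

**Theorem 4** ([1, Propositions 2 and 3]). *Let $\lambda\in(0,\infty)^n$.*

*(a) The copula of $Y$ satisfies*

$$
\chi(\lambda)=\max_i\lambda_i\cdot\min_{v\in S_\beta}v^\top Rv,
\qquad\text{where }\beta_i=\sqrt{\lambda_i}.
$$

*(b) Let $Z>0$ be independent of $Y$, with density $\rho(z)=e^{-\theta z+o(z)}$ as $z\to\infty$, where $\theta>0$. For $\mu\in\mathbb R^n$, put*

$$
X=\sqrt Z\,Y+Z\mu,\qquad
h(v)=\sqrt{2\theta\,v^\top Rv+(\mu\cdot v)^2}-\mu\cdot v.
$$

*Then $\ln\Pr[X_i\le-t]\sim-2\theta t/h(e_i)$ as $t\to\infty$, and the copula of $X$ satisfies*

$$
\chi(\lambda)=\max_i\lambda_i\cdot\min_{v\in S_\beta}h(v),
\qquad\text{where }\beta_i=\lambda_ih(e_i).
$$

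The substitution $w_i=\beta_iv_i$ turns (a) into the form given in [1]. In (b), the arXiv version of [1] prints the constraint as $\beta\cdot v\le1$. That would admit $v=0$, and equality is the correct constraint.

General variances reduce to the present case by rescaling coordinates, which preserves the copula. If some $\lambda_i=0$, one deletes that coordinate, since $u^0=1$.

*Proof.* We use two elementary facts.

**(A)** Let $I>0$. If $s$ minimizes a differentiable function $f$ on the simplex $IS_\beta$, and $g=\nabla f(s)$, then $g\ge(g\cdot s)\beta/I$. Indeed, the derivative of $f$ at $s$ toward each vertex $Ie_i/\beta_i$ is nonnegative.

**(B)** For fixed $s\in\mathbb R^n$, as $t\to\infty$,

$$
\Pr[Y\le-tRs]\ge\exp\bigl(-\tfrac12t^2s^\top Rs-O(t)\bigr).
$$

Indeed, the density of $Y$ satisfies this bound throughout the unit cube $-tRs+[-1,0]^n$.

*Part (a).* Let $s$ minimize $v^\top Rv$ on $S_\beta$, with minimum $m>0$. By (A), $Rs\ge m\beta$. Therefore, for $t>0$,

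$$
\{Y\le-tRs/m\}\subset\{Y\le-t\beta\}\subset\{s\cdot Y\le-t\}.
$$

The last event has probability at most $e^{-t^2/(2m)}$, because $s\cdot Y\sim N(0,m)$. Together with (B), this gives

$$
\ln\Pr[Y\le-t\beta]\sim-\frac{t^2}{2m}.
$$

In dimension one this reads $\ln\Pr[Y_i\le-t\beta_i]\sim-\lambda_it^2/2$. Theorem 2, applied to $(Y_i/\beta_i)_i$ with $x=-t$, gives $\chi(\lambda)=m\max_i\lambda_i$.

*Part (b).* Put $\psi(y)=\frac12y^\top Ry-\mu\cdot y$. Conditioning on $Z$ gives $\mathbb Ee^{-y\cdot X}=\mathbb Ee^{\psi(y)Z}$, which is finite when $\psi(y)<\theta$. For $v\ne0$, the quadratic $r\mapsto\psi(rv)-\theta$ has one negative root and the positive root $2\theta/h(v)$.

Let $v$ minimize $h$ on $S_\beta$, with minimum $m>0$, and put $I=2\theta/m$ and $s=Iv$. The description of the roots shows that:

- $\psi(rv)<\theta$ for $0<r<I$;
- $\psi\ge\theta$ on $IS_\beta$, with equality at $s$.

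For every $0<r<I$, the first property and Markov's inequality give

$$
\Pr[X\le-t\beta]\le\Pr[v\cdot X\le-t]
\le e^{-rt}\,\mathbb Ee^{\psi(rv)Z}=O(e^{-rt}).
$$

For the lower bound, put

$$
g=\nabla\psi(s)=Rs-\mu,\qquad
\gamma=g\cdot s=\theta+\tfrac12s^\top Rs>0,\qquad
T=It/\gamma.
$$

By the second property and (A), $Tg\ge t\beta$. So if $Z\ge T$ and $Y\le-\sqrt Z\,Rs$, then $X\le-Zg\le-t\beta$. By (B),

$$
\Pr[X\le-t\beta]\ge\int_T^{T+1}\rho(z)\Pr[Y\le-\sqrt z\,Rs]\,dz
\ge e^{-\gamma T-o(T)}=e^{-It-o(t)}.
$$

The two bounds give $\ln\Pr[X\le-t\beta]\sim-2\theta t/m$. In dimension one this reads

$$
\ln\Pr[X_i\le-t\beta_i]\sim-\frac{2\theta t\beta_i}{h(e_i)}=-2\theta\lambda_it,
$$

which proves the marginal formula.

The margins are continuous, since they are nondegenerate Gaussians given $Z$. Theorem 2, applied to $(X_i/\beta_i)_i$ with $x=-t$, gives $\chi(\lambda)=m\max_i\lambda_i$. ∎
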